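\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\def\pfi{\varphi}
\def\ve{\varepsilon}
\def\qi{{\mathbf i}}
\def\qj{{\mathbf j}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\title{Finite energy Hopfions in homogeneous spaces\\ and a Lavrentiev gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Faddeev-Skyrme energy of maps from a closed $3$-manifold into an arbitrary compact homogeneous space. We show that every map of finite energy has a homotopy class which survives weak limits with bounded energy. Hence every class contains a minimizer among all finite energy maps. This removes the assumptions of symmetry, simple connectedness and approximability from Koshkin's existence theorem. We also prove his two conjectures on the structure of finite energy maps, and the integrality of the secondary invariants.

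It is natural to expect that the minimum equals the infimum over smooth maps in the class. We show that this is false in general. For the target $SO_3^4/SO_3$ there is a homotopy class in which the energy of smooth maps is bounded below independently of the metric on the domain, while the minimum can be arbitrarily small.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Throughout, $M$ is a closed connected Riemannian $3$-manifold, $G$ is a compact Lie group with a bi-invariant metric, $H<G$ is a closed subgroup and $X=G/H$. Write $\h_x\subset\g$ for the isotropy subalgebra of $x\in X$. The {\it coisotropy form} of \cite{K1} is the $\g$-valued $1$-form on $X$ given by $\omega^\perp(\xi x)=\pr_{\h_x^\perp}\xi$ for $\xi\in\g$. The {\it Faddeev-Skyrme energy} is
\begin{equation}\label{energy}
E(\psi)=\int_M\frac12|\psi^*\omega^\perp|^2+\frac14|\psi^*\omega^\perp\wedge\psi^*\omega^\perp|^2\,dm,
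\end{equation}
and $W^{1,2}_E(M,X)$ is the set of $\psi\in W^{1,2}(M,X)$ with $E(\psi)<\infty$. One recovers Skyrme's model for $X=G$ and Faddeev's model for $X=S^2$. The problem is to minimize $E$ in a homotopy class. Finite energy maps can be discontinuous, and for general $W^{1,2}$ maps only the homotopy type on the $1$-skeleton is preserved by weak limits \cite{Wh}. So the first task is to give a meaning to the constraint.

Esteban and M\"uller \cite{EM} proved that finite energy maps into $S^3$ have integer degree. For $X=G$, Auckly and Kapitanski \cite{AK1} extended the numerical invariants of smooth maps to finite energy maps and found a minimizer for each of their values. They treated $S^2$ in \cite{AK2}, and in \cite{AK3} they proved that the invariants of finite energy maps into $S^2$ are those of smooth maps.

The general case was taken up by Koshkin \cite{K1,K2}, for $G$ simply connected and $H$ connected. He represents maps as $\psi=u\pfi$ with $\pfi$ smooth and $u\in W^{1,2}(M,G)$, and splits $a=u^{-1}du=a^\parallel+a^\perp$ according to $\g=\h_\pfi\oplus\h_\pfi^\perp$. The lift $u$ is {\it admissible} if $E(u\pfi)<\infty$ and $a^\parallel\in W^{1,2}$. It is {\it strongly admissible} if it also belongs to the weak closure of smooth lifts. If $G$ has $\ell$ simple factors, let $\Theta=(\Theta_1,\dots,\Theta_\ell)$ be their Cartan $3$-forms, normalized to generate $H^3(G,\Z)$. For oriented $M$ put
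$$
\O_\pfi:=\Big\{\int_Mw^*\Theta\ \Big|\ w\in C^0(M,G),\ w\pfi=\pfi\Big\}<\Z^\ell,
$$
the integrals being understood cohomologically. By \cite{K1,K3}, for continuous $v:M\to G$,
\begin{equation}\label{classif}
v\pfi\ \text{is homotopic to}\ \pfi\quad\Longleftrightarrow\quad\int_Mv^*\Theta\in\O_\pfi .
\end{equation}

The main theorem of \cite{K1,K2} gives a minimizer among the strongly admissible maps satisfying this constraint, provided that $X$ is a symmetric space. For other $X$ only the $2$-homotopy type is prescribed. To our knowledge this is still the most general existence result. Conjectures 1 and 2 of \cite{K1} assert that admissibility is no restriction on a finite energy map. The same work asks whether the secondary invariant $\int_Mu^*\Theta$ is integral on admissible lifts, and whether a Lavrentiev gap can occur.

\subsection{Main results}

Our first theorem puts no condition on $M$, on $X$ or on the competing maps. In particular $M$ may be non-orientable, and $X$ may be non-symmetric and have a fundamental group. Let $[M,X]$ be the set of homotopy classes of continuous maps.

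\begin{theorem}\label{T1}
There is a map $\cl:W^{1,2}_E(M,X)\to[M,X]$ with the following properties.

\noindent{\rm(i)} If $\psi$ also lies in $W^{1,q}$ for some $q>3$, then $\cl(\psi)$ is its usual homotopy class.

\noindent{\rm(ii)} If $\psi_n\rightharpoonup\psi$ in $W^{1,2}$ and $\sup E(\psi_n)<\infty$, then $E(\psi)\le\liminf E(\psi_n)$, and $\cl(\psi_n)=\cl(\psi)$ for all large $n$.

\noindent{\rm(iii)} For every $\kappa\in[M,X]$ the energy attains its minimum on the {\rm homotopy sector} $\cl^{-1}(\kappa)$. Only finitely many sectors contain maps with energy below a given level.
\end{theorem}

The next theorem identifies these sectors with the ones defined by integrals.

\begin{theorem}\label{T2}
{\rm(i)} Every $\psi\in W^{1,2}_E(M,X)$ has the form $u\pfi$, where $\pfi$ is a smooth map in the class $\cl(\psi)$ and $u$ is admissible.

\noindent{\rm(ii)} If $\pfi$ is smooth, $u\in W^{1,2}(M,G)$ and $E(u\pfi)<\infty$, then $u\pfi=\widetilde u\pfi$ for an admissible $\widetilde u$.

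\noindent{\rm(iii)} Let $M$ be oriented, $G$ simply connected and $H$ connected. For every smooth $\pfi$ and admissible $u$ the form $u^*\Theta$ is integrable and $\int_Mu^*\Theta\in\Z^\ell$. Moreover $\cl(u\pfi)=[\pfi]$ if and only if $\int_Mu^*\Theta\in\O_\pfi$.
\end{theorem}

Parts (i) and (ii) prove Conjectures 1 and 2 of \cite{K1}. They were known for $X=S^2$ \cite{AK3} and for $H$ a torus \cite{K1} respectively. For $H=\{1\}$, part (iii) says that every finite energy Skyrme field in a simply connected compact group has integral charges.

One would like to add to Theorem \ref{T1} that the minimum is the infimum over smooth maps. This is false. Give the four factors of $G=SU_2^4$ the same metric, let $\Delta$ be the diagonal subgroup, and set
$$
\widetilde X_0:=G/\Delta,\qquad X_0:=G/(\Delta\cdot\{\pm1\}^4)=SO_3^4/SO_3 .
$$

\begin{theorem}\label{T3}
There exist a closed connected oriented $3$-manifold $M$, a class $\kappa\in[M,X_0]$ and $c>0$ such that:

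\noindent{\rm(i)} $E(\psi)\ge c$ for every Lipschitz map $\psi\in\kappa$ and every Riemannian metric on $M$;

\noindent{\rm(ii)} the sector of $\kappa$ contains a map with $\psi^*\omega^\perp\wedge\psi^*\omega^\perp=0$ almost everywhere.

\noindent Consequently, if a metric on $M$ is multiplied by $\ve^2$ and $\ve$ is small, then
$$
\min_{\cl(\psi)=\kappa}E(\psi)\le C\ve<c\le\inf_{\psi\in\kappa\cap C^\infty}E(\psi),
$$
and no minimizer is Lipschitz.
\end{theorem}

\begin{theorem}\label{T4}
For every $M$ there is a finite energy map into the simply connected space $\widetilde X_0$ that is not a strong $W^{1,2}$ limit of smooth maps with bounded energy.
\end{theorem}

In Theorem \ref{T4} the Skyrme term is the only obstacle: $\widetilde X_0$ is diffeomorphic to $(S^3)^3$, so smooth maps are dense in $W^{1,2}(M,\widetilde X_0)$ \cite{HL}. Lavrentiev gaps are known for harmonic maps \cite{HaL} and in elasticity, see for example \cite{BHMR}. We know of no earlier one for a Faddeev-Skyrme energy.

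\subsection{Short summary}

As in \cite{AK1,AK2,K1} we turn maps into connections, but we use no reference map. The potential $A=-\psi^*\omega^\perp$ makes $\psi$ parallel, and the energy bounds the curvature of $tA$ for all $t\in[0,1]$. (Families of this kind are familiar from the relation between Skyrmions and instantons \cite{AM}.) In Section \ref{S2} we regularize the whole segment $tA$ by a continuous path of gauge transformations starting at the identity. The endpoint of the path turns $\psi$ into a continuous map, whose class is $\cl(\psi)$. Theorems \ref{T1} and \ref{T2} are derived from this in Section \ref{S3}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S4}.

\section{Gauge theory for square-integrable potentials}\label{S2}

Uhlenbeck's theorem \cite{Ul} applies to potentials that already have a derivative. The weak connections of \cite{CR} are assumed to acquire one in some local gauge. Ours are only known to be in $L^2$, so in this section we construct the gauges directly.

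\subsection{Conventions}

By the Mostow-Palais theorem we may assume that $G\subset U_N$ and that $X$ is a $G$-orbit in $\mathbb C^N$. Matrices carry the Hilbert-Schmidt norm, and $\|\cdot\|_p$ is the norm in $L^p$. The nearest point projection $\Pi$ onto $G$ is smooth on a neighborhood of $\{\dist(\cdot,G)\le\delta_0\}$ for some $\delta_0>0$. It commutes with left and right multiplication by $G$.

A {\it potential} is a $\g$-valued $1$-form $A\in L^2$. Its curvature $F_A=dA+A\wedge A$ is a distribution, and $g\in W^{1,2}(M,G)$ acts by $A^g=g^{-1}Ag+g^{-1}dg$. The Leibniz rule for $d(f\beta)$ holds if $f\in W^{1,2}\cap L^\infty$, $\beta\in L^2$ and $d\beta\in L^1$, as one sees by mollifying $f$. The same is true for $d^*$. In particular $F_{A^g}=g^{-1}F_Ag$ whenever $F_A\in L^1$.

A pair of potentials $(A',A)$ defines a covariant derivative of matrix functions,
$$
\nabla s:=ds+A's-sA .
$$
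We write $d_\nabla$, $d^*_\nabla$ and $\nabla$ for the induced operators on matrix-valued forms. Let $s\in W^{1,2}\cap L^\infty$, and let $f$ be a $1$-Lipschitz function of a matrix. Then
\begin{equation}\label{kato}
|d f(s)|\le|\nabla s|\ \text{ if $f$ is invariant},\qquad |\nabla f(s)|\le|\nabla s|\ \text{ if $f$ is equivariant}
\end{equation}
under left and right multiplication by $G$. For smooth equivariant $f$ we have $\nabla f(s)=Df(s)\nabla s$. These facts follow by differentiating $f\big(e^{tA'(v)}s(x+tv)e^{-tA(v)}\big)$ at $t=0$ for almost every $x$.

\subsection{Local gauges}

For flat potentials the following is the nonlinear Poincar\'e lemma of \cite{AK1}. The idea of averaging radial gauges and projecting back to the group appears in Tao and Tian \cite{TT}.

\begin{lemma}\label{L1}
There are $\ve_0,C>0$ with the following property. If $A$ is a potential on a ball $D\subset\R^3$ of radius $r$ and $r^{1/2}\|F_A\|_2\le\ve_0$, then $\|A^\gamma\|_6\le C\|F_A\|_2$ for some $\gamma\in W^{1,2}(D,G)$.
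\end{lemma}

\begin{proof}
By scaling let $r=1$. Write $F=F_A$ and $\nabla s=ds+As$. The operator $If(x)=\int_D|x-z|^{-2}f(z)\,dz$ is bounded on $L^1(D)$ and from $L^2(D)$ to $L^6(D)$. Polar coordinates centered at $x$ give, for $f\ge0$,
\begin{equation}\label{riesz}
\int_D|x-y|\int_0^1f(y+t(x-y))\,dt\,dy\le C\,If(x).
\end{equation}

Suppose first that $A$ is smooth on $\overline D$. Let $T(x,y)\in G$ be the parallel transport along the segment from $y$ to $x$. The formula for a potential in the radial gauge centered at $y$ gives
$$
|\nabla_xT(x,y)|\le C|x-y|\int_0^1|F|(y+t(x-y))\,dt .
$$
Hence $\int_D|\nabla_xT(x,y)|\,dy\le CI|F|(x)$. Integrating in $x$, we find $y_0$ such that $h=T(\cdot,y_0)$ satisfies $\|\nabla h\|_1\le C\|F\|_1$. Put
$$
S(x):=\frac1{|D|}\int_DT(x,y)h(y)\,dy .
$$
We have $|T(x,y)h(y)-h(x)|\le|x-y|\int_0^1|\nabla h|(y+t(x-y))\,dt$, so $|S-h|\le CI|\nabla h|$ by \eqref{riesz}. Altogether,
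\begin{equation}\label{Sest}
|S|\le\sqrt N,\qquad|\nabla S|\le CI|F|,\qquad\|\dist(S,G)\|_1\le C\|F\|_1 .
\end{equation}

For general $A$ we have $dA\in L^1$. Dilation and mollification give smooth $A_n$ with $A_n\to A$ in $L^2$ and $F_{A_n}\to F$ in $L^1$. The corresponding $S_n$ are bounded in $W^{1,1}\cap L^\infty$, so a subsequence converges almost everywhere to some $S$. Since $I|F_{A_n}|\to I|F|$ in $L^1$, the bounds \eqref{Sest} pass to the limit. Thus $\|\nabla S\|_6\le C\|F\|_2$ and $S\in W^{1,2}$.

By \eqref{kato} and \eqref{Sest} the function $\dist(S,G)$ has norm at most $C\|F\|_2$ in $W^{1,6}\subset L^\infty$. For small $\ve_0$ we may therefore set $\gamma=\Pi(S)$. Then $|A^\gamma|=|\nabla\gamma|\le C|\nabla S|$.
\end{proof}

\begin{lemma}\label{L2}
Let $A,A'$ be potentials on $M$ with $\|F_A\|_2,\|F_{A'}\|_2\le R$. If $\beta\in L^2$ is a matrix-valued $1$-form with $d_\nabla\beta,\,d^*_\nabla\beta\in L^2$, then $\beta\in W^{1,3/2}$ and
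$$
\|\beta\|_6+\|\nabla\beta\|_2\le C_R\big(\|\beta\|_2+\|d_\nabla\beta\|_2+\|d_\nabla^*\beta\|_2\big).
$$
\end{lemma}

\begin{proof}
Choose finitely many coordinate balls, depending only on $R$, so small that Lemma \ref{L1} applies to both potentials, and such that the balls of half the radius cover $M$. Let $\gamma,\gamma'$ be the gauges on one of them. By the Leibniz rule, passing to $A^\gamma$, $A'^{\gamma'}$ and $\gamma'^{-1}\beta\gamma$ does not change the pointwise norms in the statement. So we may assume that $A,A'$ are bounded in $L^6$ on the ball.

Then $d\beta$ and $d^*\beta$ are controlled in $L^{3/2}$. The interior estimate for $d+d^*$ controls $\beta$ in $W^{1,3/2}_{\rm loc}\subset L^3_{\rm loc}$. Now $d\beta$ and $d^*\beta$ are controlled in $L^2_{\rm loc}$, and hence $\beta$ is controlled in $W^{1,2}_{\rm loc}\subset L^6_{\rm loc}$. This gives the estimate. Multiplying back by $\gamma'$ and $\gamma^{-1}$ leaves $\beta$ in $W^{1,3/2}$.
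\end{proof}

\subsection{Regular paths}

Let $\A_R$ be the set of potentials on $M$ for which $A$, $dA$ and $A\wedge A$ have $L^2$ norms at most $R$. For $A\in\A_R$ and $0\le t\le1$ the curvature $F_{tA}=t\,dA+t^2A\wedge A$ has norm at most $2R$.

\begin{definition}[Regular paths]
A regular path for $A$ is a family $g_t\in W^{1,2}(M,G)$, $0\le t\le1$, such that $g_0=1$, the map $t\mapsto g_t$ is continuous into $L^2$, and the potentials $B_t:=(tA)^{g_t}$ are bounded in $L^q$ for some $q>3$.
\end{definition}

\begin{theorem}\label{T5}
Every $A\in\A_R$ has a regular path with
\begin{equation}\label{path}
\|B_t\|_{W^{1,2}}\le C_R,\qquad\|g_t-g_{t'}\|_6+\|B_t-B_{t'}\|_2\le C_R|t-t'| .
\end{equation}
\end{theorem}

\begin{proof}
We divide $[0,1]$ by the points $t_j=j/m$, where $m$ will depend only on $R$. Fix $j$, and for $t\in[t_j,t_{j+1}]$ let $\nabla_t$ be the covariant derivative of the pair $(tA,t_jA)$. Constants may depend on $R$.

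\step{An almost parallel section} Minimize
$$
J_t(s):=\|\nabla_ts\|_2^2+\|s-1\|_2^2
$$
over $s\in W^{1,2}\cap L^\infty$. By \eqref{kato}, projecting $s$ onto the ball $\{|s|\le\sqrt N\}$ does not increase $J_t$. Within that ball a bound on $J_t$ is a bound in $W^{1,2}$. So there is a minimizer $s_t$ with $|s_t|\le\sqrt N$. It is unique by strict convexity, and $s_{t_j}=1$. Comparison with $s=1$ gives $J_t(s_t)\le(R/m)^2$. The form $\beta_t:=\nabla_ts_t$ satisfies
$$
d^*_{\nabla_t}\beta_t=1-s_t,\qquad d_{\nabla_t}\beta_t=F_{tA}s_t-s_tF_{t_jA}.
$$
By Lemma \ref{L2},
\begin{equation}\label{beta}
\|\beta_t\|_6+\|\nabla_t\beta_t\|_2\le C
\end{equation}
with $C$ independent of $m$. Interpolation gives $\|\beta_t\|_4\le Cm^{-1/4}$. By \eqref{kato} the function $\dist(s_t,G)$ has norm at most $Cm^{-1/4}$ in $W^{1,4}\subset L^\infty$. We fix $m$ so that it never exceeds $\delta_0$.

\step{Projection to the group} Set $k_t:=\Pi(s_t)$ and
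$$
b_t:=(tA)^{k_t}-t_jA=k_t^{-1}\nabla_tk_t=L(s_t)\beta_t,\qquad L(s):=\Pi(s)^{-1}D\Pi(s).
$$
The map $L$ is smooth, and $L(g'sg^{-1})(g'\beta g^{-1})=g\,(L(s)\beta)\,g^{-1}$ for $g,g'\in G$. Let $\nabla^{j}$ be the covariant derivative of the pair $(t_jA,t_jA)$. The chain rule gives $|\nabla^jb_t|\le C(|\beta_t|^2+|\nabla_t\beta_t|)$. So by \eqref{beta},
\begin{equation}\label{bt}
\|b_t\|_6+\|\nabla^jb_t\|_2\le C .
\end{equation}

\step{Dependence on $t$} Let $t,t'\in[t_j,t_{j+1}]$, $\sigma=t-t'$ and $w=s_t-s_{t'}$. Test both Euler-Lagrange equations with $w$ and subtract. Since $\nabla_ts=\nabla_{t'}s+\sigma As$, the result is
$$
\|\nabla_tw\|_2^2+\|w\|_2^2=-\sigma(As_{t'},\nabla_tw)_{L^2}-\sigma(\beta_{t'},Aw)_{L^2}.
$$
By \eqref{beta} the right side is at most $C|\sigma|(\|\nabla_tw\|_2+\|w\|_3)$. By \eqref{kato} and the Sobolev inequality, $\|w\|_6\le C(\|\nabla_tw\|_2+\|w\|_2)$. Therefore $\|w\|_6+\|\nabla_tw\|_2\le C|\sigma|$. As $\beta_t-\beta_{t'}=\nabla_tw+\sigma As_{t'}$, we obtain
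\begin{equation}\label{lip}
\|k_t-k_{t'}\|_6\le C|\sigma|,\qquad\|b_t-b_{t'}\|_2\le C\|\beta_t-\beta_{t'}\|_2+C\|w\|_3\|\beta_{t'}\|_6\le C|\sigma| .
\end{equation}

\step{Concatenation} Starting from $g_0=1$, put $g_t:=k_tg_{t_j}$ on $[t_j,t_{j+1}]$. Then
$$
B_t=B_{t_j}+g_{t_j}^{-1}b_tg_{t_j}.
$$
By \eqref{bt} the last term is bounded in $L^6$, and its covariant derivative with respect to $B_{t_j}$ is bounded in $L^2$. If $B_{t_j}$ is bounded in $W^{1,2}$, it follows that so is $B_t$. Induction on $j$, starting from $B_0=0$, gives the first bound in \eqref{path}. The second follows from \eqref{lip}.
\end{proof}

\section{Homotopy sectors and minimization}\label{S3}

We now apply Theorem \ref{T5} to the potential of a finite energy map. After defining the sectors and minimizing in them, we compare them with the admissible maps and the secondary invariants of \cite{K1}.

\subsection{Existence of minimizers}

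For $\psi\in W^{1,2}_E(M,X)$ set $A_\psi:=-\psi^*\omega^\perp$. By the definition of the coisotropy form,
\begin{equation}\label{parallel}
d\psi+A_\psi\psi=0 .
\end{equation}
On $G$ the form $\omega^\perp$ pulls back to $g\,\pr_{\h^\perp}(g^{-1}dg)\,g^{-1}$. The Maurer-Cartan equation and $[\h,\h^\perp]\subset\h^\perp$ then give
$$
d\omega^\perp=\omega^\perp\wedge\omega^\perp+\pr_{\h_x}(\omega^\perp\wedge\omega^\perp).
$$
Pullback of smooth $1$-forms by $W^{1,2}$ maps commutes with $d$. To see this, extend the form to $\mathbb C^N$ with compact support and mollify the map. Hence $|dA_\psi|\le C|A_\psi\wedge A_\psi|$, and $A_\psi\in\A_R$ with $R=CE(\psi)^{1/2}$.

Let $g_t$ be a regular path for $A_\psi$ and put $\chi:=g_1^{-1}\psi$. By \eqref{parallel}, $d\chi=-B_1\chi\in L^q$. So $\chi$ is continuous.

\begin{definition}[The class of a finite energy map]
We set $\cl(\psi):=[g_1^{-1}\psi]\in[M,X]$.
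\end{definition}

The choice of the path does not matter. If $g'_t$ is another one, then $h_t=g_t^{-1}g_t'$ satisfies $dh_t=h_tB_t'-B_th_t$. The family $h_t$ is thus bounded in $W^{1,q}$ for some $q>3$. Being continuous in $L^2$, it is continuous in $C^0$. Therefore $h_t^{-1}\chi$ is a homotopy from $g_1^{-1}\psi$ to $g_1'^{-1}\psi$. Note also that $\cl$ does not depend on the metric of $M$.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) In this case $g_t\equiv1$ is a regular path.

(ii) Write $A_n=A_{\psi_n}$ and $A=A_\psi$. All $A_n$ lie in one set $\A_R$, and $A_n\rightharpoonup A$ in $L^2$.

\step{Lower semicontinuity} The wedge product theorem \cite{RRT} states that the wedge product of weakly convergent sequences of $L^2$ forms converges to the product of the limits in distributions, provided that their differentials are precompact in $W^{-1,2}$. Here $dA_n$ is bounded in $L^2$, so $A_n\wedge A_n\rightharpoonup A\wedge A$ in distributions, and hence weakly in $L^2$. This gives $E(\psi)\le\liminf E(\psi_n)$.

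\step{Convergence of the paths} Let $g^n_t$ be the path of Theorem \ref{T5} for $A_n$. We have
\begin{equation}\label{dg}
dg_t^n=g^n_tB^n_t-tA_ng^n_t .
\end{equation}
So both $g^n_t$ and $B^n_t$ are bounded in $W^{1,2}$, and they are uniformly Lipschitz in $t$ with values in $L^2$. By the theorems of Rellich and Arzel\`a-Ascoli, along a subsequence $g^n_t\to g_t$ and $B^n_t\to B_t$ in $L^2$ uniformly in $t$. Equation \eqref{dg} and the bounds \eqref{path} pass to the limit, so $g_t$ is a regular path for $A$.

\step{Convergence of the classes} The maps $\chi_n=(g^n_1)^{-1}\psi_n$ are bounded in $W^{1,6}$ and converge to $g_1^{-1}\psi$ in $L^2$. They therefore converge uniformly, and $\cl(\psi_n)=\cl(\psi)$ for large $n$ along the subsequence. Since the argument applies to any subsequence, the claim follows.

\smallskip
(iii) By (i) every sector is nonempty. A sequence with bounded energy is bounded in $W^{1,2}$ and has a weakly convergent subsequence. Both assertions now follow from (ii).
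\end{proof}

\subsection{Admissibility}

In the rest of this section $A=A_\psi$, the path $g_t$ is that of Theorem \ref{T5}, and $\chi=g_1^{-1}\psi$. From $d\chi=-B_1\chi$ and $B_1\in W^{1,2}$ we get $\chi\in W^{2,2}$.

Suppose that $\psi=u\pfi$ with $\pfi$ smooth, and let $a=u^{-1}du$. Then $d\psi=u(a\pfi+d\pfi)$, so $u^{-1}Au=-a^\perp-\pfi^*\omega^\perp$ and $A^u=a^\parallel-\pfi^*\omega^\perp$. Thus
\begin{equation}\label{adm}
u\ \text{is admissible}\quad\Longleftrightarrow\quad A^u\in W^{1,2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i),(ii)}]
Fix a smooth $G$-valued function $\sigma$ near the diagonal of $X\times X$ with $\sigma(x,y)x=y$. For instance, one can take $\sigma(x,y)=\exp\omega^\perp(\exp_x^{-1}y)$.

Suppose that $\pfi$ is smooth and $\chi=w'\pfi$ for a continuous $w':M\to G$. Take a smooth $w''$ uniformly close to $w'$ and put $v=\sigma(w''\pfi,\chi)w''$. Then $v\in W^{2,2}$ and $v\pfi=\chi$. The lift $\widetilde u=g_1v$ satisfies $\widetilde u\pfi=\psi$ and $A^{\widetilde u}=B_1^v\in W^{1,2}$, so it is admissible by \eqref{adm}. It remains to find $w'$.

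For (i), choose $\pfi$ uniformly close to $\chi$ and take $w'=\sigma(\pfi,\chi)$.

For (ii), we have $\chi=w\pfi$ with $w=g_1^{-1}u\in W^{1,2}(M,G)$. We use the standard method of generic skeleta \cite{Wh,HL}. There is a triangulation of $M$ such that the restriction of $w$ to the $2$-skeleton $M^2$ is in $W^{1,2}$, and $w\pfi=\chi$ almost everywhere on $M^2$. By the Poincar\'e inequality in dimension two this restriction has vanishing mean oscillation, cf.\ \cite{BN}. So its averages $w_\ve$ over $\ve$-balls of $M^2$ are continuous, and $\dist(w_\ve,G)\to0$ uniformly. Since $\pfi$ and $\chi$ are continuous and the action is linear, $w_\ve\pfi\to\chi$ uniformly on $M^2$.

For small $\ve$ the map $\sigma(\Pi(w_\ve)\pfi,\chi)\,\Pi(w_\ve)$ is therefore a continuous section over $M^2$ of the bundle $\{(x,g)\mid g\pfi(x)=\chi(x)\}$. The fiber is $H$ and $\pi_2(H)=0$, so the section extends to $M$. This is the required $w'$.
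\end{proof}

\subsection{Secondary invariants}

Let $M$ be oriented and let $\langle\cdot,\cdot\rangle$ be an invariant symmetric bilinear form on $\g$. The expression $\tau(\alpha,\beta,\gamma):=\frac12\langle\alpha\wedge[\beta,\gamma]\rangle$ is symmetric in the three $1$-forms. Each $\Theta_k$ equals $\tau(\theta,\theta,\theta)$ with $\theta=g^{-1}dg$, for a suitable bilinear form. For $A\in\A_R$ the Chern-Simons integral
$$
\cs(A):=\int_M\langle A\wedge F_A\rangle-\frac13\tau(A,A,A)
$$
converges absolutely, because $\tau(A,A,A)=\langle A\wedge(A\wedge A)\rangle$.

\begin{lemma}\label{L3}
Let $A\in\A_R$ and $u\in W^{1,2}(M,G)$ with $A^u\in W^{1,2}$, and put $a=u^{-1}du$. Then $\tau(a,a,a)\in L^1$ and
$$
\cs(A^u)-\cs(A)=-\frac13\int_M\tau(a,a,a).
$$
\end{lemma}

\begin{proof}
Write $B=A^u$ and $\widetilde A=u^{-1}Au=B-a$. Then $a\wedge a=B\wedge B-[B,\widetilde A]+\widetilde A\wedge\widetilde A\in L^{3/2}$. Since $F_B=u^{-1}F_Au$, the difference of the two integrands is
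$$
\langle a\wedge F_B\rangle-\frac13\big(\tau(B,B,B)-\tau(\widetilde A,\widetilde A,\widetilde A)\big)
=\langle a\wedge dB\rangle+\langle B\wedge(a\wedge a)\rangle-\frac13\tau(a,a,a).
$$
All terms other than the last are integrable, hence so is the last. Since $da=-a\wedge a$, the first two terms on the right have total integral zero. This is clear for smooth $B$ and follows in general by approximation in $W^{1,2}$.
\end{proof}

\begin{lemma}\label{L4}
For the path of Theorem \ref{T5} one has $\cs(B_1)=\cs(A)$.
\end{lemma}

\begin{proof}
For $B,B'\in W^{1,2}$ and $b=B'-B$, integration by parts gives
$$
\cs(B')-\cs(B)=\int_M\langle b\wedge(F_B+F_{B'})\rangle-\frac13\tau(b,b,b).
$$
We apply this to $B_t$ and $B_{t'}$. By \eqref{path}, $\|b\|_3^3\le\|b\|_2^{3/2}\|b\|_6^{3/2}\le C|t-t'|^{3/2}$. Also $F_{B_t}=g_t^{-1}F_{tA}g_t$ is continuous in $t$ with values in $L^2$. Lipschitz curves in $L^2$ and in $L^6$ are differentiable almost everywhere. So $t\mapsto\cs(B_t)$ is Lipschitz, with derivative $2\int_M\langle\dot B_t\wedge F_{B_t}\rangle$ for almost every $t$.

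Differentiate $dg_t=g_tB_t-tAg_t$ with respect to $t$ in $L^{3/2}$. For the $\g$-valued function $\xi=g_t^{-1}\dot g_t\in L^6$ this gives
$$
d\xi+[B_t,\xi]=\dot B_t-g_t^{-1}Ag_t .
$$
In particular $\xi\in W^{1,2}$. The Bianchi identity $\int_M\langle(d\xi+[B,\xi])\wedge F_B\rangle=0$ extends by density to $\xi,B\in W^{1,2}$. Hence
$$
\frac d{dt}\cs(B_t)=2\int_M\langle A\wedge F_{tA}\rangle=\frac d{dt}\cs(tA).
$$
Both functions vanish at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(iii)}]
Let $\psi=u\pfi$ and $v=g_1^{-1}u$. By \eqref{adm}, $B_1^v=A^u\in W^{1,2}$. The equation $dv=vA^u-B_1v$ then shows that $v\in W^{2,2}$. Apply Lemma \ref{L3} to the pairs $(A,u)$ and $(B_1,v)$, and use Lemma \ref{L4}. We find that $u^*\Theta$ is integrable and
$$
\int_Mu^*\Theta=\int_Mv^*\Theta .
$$
The map $v$ is continuous, and it is a $W^{2,2}$ limit of smooth maps into $G$. So the right side is its usual invariant and lies in $\Z^\ell$. Finally $\cl(\psi)=[\chi]=[v\pfi]$, and \eqref{classif} completes the proof.
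\end{proof}

\section{The Lavrentiev phenomenon}\label{S4}

In this section $G=SU_2^4$, and we identify $\mathfrak{su}_2$ with the imaginary quaternions. The energy turns out to control the $3$-dimensional volume of a certain projection of the map. A Lipschitz map in a suitable class must pay for this volume, while a map with point singularities can avoid it.

\subsection{A volume estimate}

Write $K=SO_3$ and $Y=K\times K$, and define
$$
p:X_0\to Y,\qquad[u_1,u_2,u_3,u_4]\mapsto(u_1u_3^{-1},u_2u_3^{-1}).
$$
We use the same letter for its composition with the covering $\widetilde X_0\to X_0$. If $(u_i)$ is a local lift of $\psi$ and $a_i=u_i^{-1}du_i$, then
\begin{equation}\label{alpha}
\psi^*\omega^\perp=(u_i\alpha_iu_i^{-1})_{i=1}^4,\qquad\alpha_i:=a_i-\frac14\sum_ja_j,\qquad\sum_i\alpha_i=0 .
\end{equation}
Let $\alpha_i^1,\alpha_i^2,\alpha_i^3$ be the components of $\alpha_i$. Up to constant factors, the components of $\alpha_i\wedge\alpha_i$ are the products $\alpha_i^a\wedge\alpha_i^b$. So the Skyrme term vanishes exactly where every $\alpha_i$ has rank at most one. We write $J_3$ for the $3$-dimensional Jacobian.

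\begin{lemma}\label{L5}
There is a constant $C$, independent of $M$ and its metric, such that for Lipschitz $\psi$
$$
J_3(p\psi)\le C\,|\psi^*\omega^\perp|\,|\psi^*\omega^\perp\wedge\psi^*\omega^\perp|\qquad\text{almost everywhere.}
$$
\end{lemma}

\begin{proof}
Up to isometries, the differential of $p\psi$ is the pair $\mu=\alpha_1-\alpha_3$, $\nu=\alpha_2-\alpha_3$. It suffices to show that any wedge product of three components of $\mu,\nu$ is a linear combination, with universal coefficients, of the forms $\alpha_i^a\alpha_i^b\alpha_j^c$. Here we omit the wedge signs. Write $\equiv$ for equality modulo such combinations, and put $T^{abc}=\alpha_1^a\alpha_2^b\alpha_3^c$. From $\alpha_4=-\alpha_1-\alpha_2-\alpha_3$ we get
$$
0\equiv\alpha_4^a\alpha_4^b\alpha_3^c\equiv T^{abc}-T^{bac},\qquad
0\equiv\alpha_1^a\alpha_4^b\alpha_4^c\equiv T^{abc}-T^{acb}.
$$
So $T^{abc}$ is totally symmetric modulo $\equiv$. Now $\mu^a\mu^b\mu^c\equiv0$, since each of its terms repeats a lower index, and
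$$
\mu^a\mu^b\nu^c\equiv-\alpha_1^a\alpha_3^b\alpha_2^c-\alpha_3^a\alpha_1^b\alpha_2^c=T^{acb}-T^{bca}\equiv0 .
$$
The remaining cases follow by exchanging the indices $1$ and $2$.
\end{proof}

Since $K=\R{\bf P}^3$, the ring $H^*(Y,\Z_2)$ is generated by two classes $z_1,z_2$ of degree one.

\begin{lemma}\label{L6}
There is $c>0$, independent of $M$ and its metric, such that $E(\psi)\ge c$ for every Lipschitz $\psi:M\to X_0$ for which $(p\psi)^*$ is nonzero on $H^3(Y,\Z_2)$.
\end{lemma}

\begin{proof}
Some monomial $z_1^kz_2^{3-k}$ has a nonzero pullback. It is Poincar\'e dual to $P=\R{\bf P}^{3-k}\times\R{\bf P}^k$, so it vanishes on the complement of each translate $yP$, $y\in Y$. Hence the image of $p\psi$ meets every $yP$. In other words, the map $M\times P\to Y$, $(x,y')\mapsto p\psi(x)\,y'^{-1}$, is onto. The area formula and Lemma \ref{L5} give
$$
\vol(Y)\le\vol(P)\int_MJ_3(p\psi)\,dm\le CE(\psi).\qedhere
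$$
\end{proof}

\subsection{The manifold and the homotopy class}

Regard $K$ as the unit quaternions modulo sign, and let $\Lambda\cong\Z_2^2$ be the subgroup generated by $\qi,\qj$. Let $\Gamma$ be the graph with vertex set $\Lambda$ in which each $\lambda$ is the origin of two oriented edges, one to $\qi\lambda$ and one to $\qj\lambda$. It is connected, $\Lambda$ acts on it freely from the right, and $\Gamma/\Lambda$ is a figure eight.

The identity $e^{\pi\qi/4}e^{\pi\qj/2}e^{-\pi\qi/4}e^{-\pi\qj/2}=\qi$ describes a path $U$ from $1$ to $\qi$ made of four arcs of one-parameter subgroups. Along it $U^{-1}dU=d\Phi$, where $\Phi$ runs from $0$ around a closed rectangle in the plane $\R\qi+\R\qj$. Exchanging $\qi$ and $\qj$ gives such a path from $1$ to $\qj$. Use these paths on the two edges issuing from $1$, and extend equivariantly. We obtain piecewise smooth maps $U:\Gamma\to K$ and $\Phi:\Gamma\to\R\qi+\R\qj$ with
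\begin{equation}\label{UPhi}
U^{-1}dU=d\Phi,\qquad U(x\lambda)=U(x)\lambda,\qquad\Phi(x\lambda)=\lambda^{-1}\Phi(x)\lambda\quad(\lambda\in\Lambda).
\end{equation}

\begin{lemma}\label{L7}
There are a closed connected oriented $3$-manifold $M$, a principal $\Lambda$-covering $\widehat M\to M$ and equivariant maps $f_1,f_2,f_3:\widehat M\to\Gamma$ such that the map
$$
y_0:=\big(U(f_1)U(f_3)^{-1},\,U(f_2)U(f_3)^{-1}\big):M\to Y
$$
is nonzero on $H^3(Y,\Z_2)$.
\end{lemma}

\begin{proof}
We use Milnor's join model of classifying spaces \cite{Mi}. Put $Z_\Gamma=(\Gamma*\Gamma*\Gamma)/\Lambda$ and $Z_K=(K*K*K)/K$. The map $U$ induces $Z_\Gamma\to Z_K$. Let $w_2,w_3$ be the Stiefel-Whitney classes of the principal $K$-bundle over $Z_K$. Their pullbacks to $Z_\Gamma$ come from the classes of the representation $\Lambda\subset SO_3$ in $H^*(B\Lambda,\Z_2)=\Z_2[x,y]$, namely
$$
w_2=x^2+xy+y^2,\qquad w_3=xy(x+y).
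$$

We have $Sq^1(w_2w_3)=w_3^2\ne0$ on $B\Lambda$. By the universal coefficient theorem, a mod $2$ class that vanishes on all integral homology classes is the reduction of an integral class, and so is killed by $Sq^1$. Hence $w_2w_3$ is nonzero on some element of $H_5(B\Lambda,\Z)$. The join of three connected graphs is $4$-connected, so $H_5(Z_\Gamma,\Z)\to H_5(B\Lambda,\Z)$ is onto. Thus $w_2w_3$ is nonzero on some $\zeta\in H_5(Z_\Gamma,\Z)$.

Let $Z'_K\subset Z_K$ and $Z'_\Gamma\subset Z_\Gamma$ be the subsets where at least one of the three join coordinates is zero. The space $Z_K$ is obtained from $Z_K'$ by attaching $(K^3/K)\times D^2$ along $(K^3/K)\times S^1$, and likewise for $Z_\Gamma$. Identify $K^3/K$ with $Y$ by $[u_1,u_2,u_3]\mapsto(u_1u_3^{-1},u_2u_3^{-1})$. Then
$$
H^5(Z_K,Z'_K;\Z_2)\cong H^3(Y,\Z_2),\qquad H_5(Z_\Gamma,Z'_\Gamma;\Z)\cong H_3(\Gamma^3/\Lambda,\Z),
$$
compatibly with the maps induced by $U$.

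The space $Z'_K$ is a union of three suspensions of $K$ and has dimension $4$. So $w_2w_3$ comes from a relative class, that is, from some $\beta\in H^3(Y,\Z_2)$. The pullback of $\beta$ to $\Gamma^3/\Lambda$ is nonzero on the image of $\zeta$ in $H_3(\Gamma^3/\Lambda,\Z)$. By Thom \cite{Th}, every integral homology class of degree $3$ is represented by a map from a closed oriented manifold. Take for $M$ a component on which $\beta$ is nonzero, and pull back the covering $\Gamma^3\to\Gamma^3/\Lambda$.
\end{proof}

\subsection{A singular competitor}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $M$ and $f_1,f_2,f_3$ from Lemma \ref{L7}, and let $f_4=f_3$. We will adjust the four maps $U(f_i)$ so that they keep rank at most one and their potentials add up to zero.

\step{Walls} Make each induced map $M\to\Gamma/\Lambda$ transverse to the midpoints of the two loops. The preimage of the midpoints is a two-sided closed surface. After separate isotopies the four surfaces are in general position, so only finitely many points lie on three of them. By a further equivariant homotopy we may assume that $f_i$ is Lipschitz, and locally constant outside (the preimage of) a closed collar $W_i$ of the $i$-th surface.

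If the collars are thin, all points lying in three of them are contained in finitely many open coordinate balls with disjoint closures. Let $M_0$ be the complement of these balls. The homotopies do not change the class of $y_0$. Hence
$$
\psi_0:=[U(f_1),\dots,U(f_4)]:M\to X_0
$$
is a continuous map with $p\psi_0$ nonzero on $H^3(Y,\Z_2)$.

\step{Two partitions of unity} Let $d_i\ge0$ be a Lipschitz function vanishing exactly on $W_i$. At each point of $M_0$ at least two of the $d_i$ are positive. So the functions
$$
c_i:=\Big(i-\frac{\sum_jj\,d_j}{\sum_jd_j}\Big)d_i,\qquad i=1,\dots,4,
$$
have no common zero on $M_0$, and their sum is zero. Let $c_i^\pm\ge0$ be their positive and negative parts, and put $\rho_i^\pm:=c_i^\pm/\sum_jc_j^\pm$. These functions are Lipschitz on $M_0$, and
$$
\sum_i\rho_i^+=\sum_i\rho_i^-=1,\qquad\rho_i^+\rho_i^-=0,\qquad\rho^\pm_i=0\ \text{ on }W_i\cap M_0 .
$$

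\step{The correction} Write $\sum_i\Phi(f_i)=e_+\qi+e_-\qj$. Over $M_0$ define
$$
\xi_i:=-\rho_i^+e_+\qi-\rho_i^-e_-\qj,\qquad u_i:=U(f_i)\exp\xi_i .
$$
Conjugation by $\Lambda$ preserves the lines $\R\qi$ and $\R\qj$. So \eqref{UPhi} gives $u_i(x\lambda)=u_i(x)\lambda$, and $\psi:=[u_1,\dots,u_4]$ is a Lipschitz map $M_0\to X_0$. Extend $f_i|_{M_0}$ and $\xi_i$, and with them $u_i$, $\psi$ and the sets $W_i\cap M_0$, to the punctured balls by composing with the radial retraction. Then $|d\psi|$ is at most a constant over the distance to the centers, so $\psi\in W^{1,2}(M,X_0)$.

We claim that almost everywhere
\begin{equation}\label{rankone}
a_i=u_i^{-1}du_i=d\big(\Phi(f_i)+\xi_i\big)\quad\text{has rank at most one.}
\end{equation}
On $W_i$ we have $\xi_i=0$, and hence $d\xi_i=0$ almost everywhere. There \eqref{rankone} follows from \eqref{UPhi}, as $f_i$ takes values in a graph. Off $W_i$ the map $f_i$ is locally constant. On the open set $\{\rho_i^+>0\}$ the function $\xi_i$ takes values in the line $\R\qi$, and on $\{\rho_i^->0\}$ in $\R\qj$. On the remaining set it vanishes. In each case $a_i=d\xi_i$ has rank at most one.

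By construction $\sum_i(\Phi(f_i)+\xi_i)=0$, so $\sum_ia_i=0$. Then $\alpha_i=a_i$ in \eqref{alpha}, and $\psi^*\omega^\perp\wedge\psi^*\omega^\perp=0$ almost everywhere. In particular $\psi$ has finite energy. Put $\kappa:=\cl(\psi)$. This proves (ii).

\step{The class $\kappa$} Removing finitely many points does not change $\pi_1(M)$. Away from the centers, replacing $\xi_i$ by $t\xi_i$ shows that $\psi$ is homotopic to $\psi_0$. So both maps induce the same homomorphism $h:\pi_1(M)\to\pi_1(X_0)=\Z_2^3$. Lift $\psi$ to an $h$-equivariant $W^{1,2}_{\rm loc}$ map $\widetilde\psi$ from the universal cover of $M$ to $\widetilde X_0$.

The group $G$ acts on $\widetilde X_0$ and commutes with the deck transformations. So for a regular path $g_t$, the map $g_1^{-1}\widetilde\psi$ is an $h$-equivariant $W^{1,2}_{\rm loc}$ lift of $\chi=g_1^{-1}\psi$. Its differential has the same norm as $d\chi\in L^q$ with $q>3$, so this lift is continuous. Therefore $\chi$ induces $h$, and so does every continuous map $\psi'\in\kappa$.

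It follows that $p\psi'$ and $p\psi_0$ give the same pullbacks of $z_1$ and $z_2$, and hence of all of $H^*(Y,\Z_2)$. Lemma \ref{L6} now proves (i).

\step{Scaling} The energy of $\psi$ consists of the Dirichlet term alone. It is multiplied by $\ve$ when the metric is multiplied by $\ve^2$, while $\kappa$ and $c$ do not change. A Lipschitz minimizer would belong to $\kappa$ by Theorem \ref{T1}(i), and so would have energy at least $c$.
\end{proof}

\subsection{A simply connected target}

The following argument detects a cavity by a distributional Jacobian, as is customary in elasticity.

\begin{proof}[Proof of Theorem \ref{T4}]
For small $\ve>0$ let $V:\R\to SU_2$ solve $V^{-1}V'=\ve(\qi+2s\qj)$ with $V(0)=1$. On the $2$-sphere $\Sigma=\{s\in\R^4\mid\sum s_i=0,\ \sum s_i^2=1\}$ define
$$
\gamma(s):=[V(s_1),\dots,V(s_4)]\in\widetilde X_0 .
$$
The forms $a_i=\ve(\qi+2s_i\qj)\,ds_i$ have rank at most one, and their sum vanishes on $\Sigma$. So the Skyrme term of $\gamma$ is zero. Identify $\Sigma$ with the unit sphere of $\R^3$ and let $\psi(x)=\gamma(x/|x|)$ in a coordinate ball of $M$. Since $\pi_2(\widetilde X_0)=0$, we can extend $\psi$ smoothly to the rest of $M$. It has finite energy.

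We claim that $\int_\Sigma(p\gamma)^*\eta\ne0$ for some smooth $2$-form $\eta$ on $Y$. Use exponential coordinates near the identity of $Y$, divided by $\ve$. As $\ve\to0$, three of the six coordinates of $p\gamma$ converge in $C^1(\Sigma)$ to
$$
y_1=s_1-s_3,\qquad y_2=s_1^2-s_3^2,\qquad y_3=s_2-s_3 .
$$
By Stokes' theorem, the integral of $y_1y_2\,dy_1\wedge dy_3$ over $\Sigma$ equals that of $y_1^2\,d(s_1+s_3)\wedge dy_1\wedge dy_3$ over the ball which $\Sigma$ bounds in $\{\sum s_i=0\}$. This is not zero, so the claim holds for small $\ve$.

Suppose that smooth maps $\psi_n$ with bounded energy converge to $\psi$ strongly in $W^{1,2}$. Let $0\le\theta\le1$ be a radial cutoff that equals $1$ near the center and is supported in the ball $D_r$ of radius $r$. By Lemma \ref{L5},
$$
\Big|\int d\theta\wedge(p\psi_n)^*\eta\Big|=\Big|\int\theta\,(p\psi_n)^*d\eta\Big|\le C\|d\psi_n\|_{L^2(D_r)}\,E(\psi_n)^{1/2}.
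$$
Letting $n\to\infty$ gives $|\int_\Sigma(p\gamma)^*\eta|\le C\|d\psi\|_{L^2(D_r)}$. This is impossible for small $r$.
\end{proof}

\section{Conclusions}

Theorems \ref{T1} and \ref{T2} settle the existence problem for \eqref{energy} on closed $3$-manifolds in the full space of finite energy maps. Theorem \ref{T3} shows that one cannot in general reach the minimum with smooth maps, nor expect Lipschitz minimizers.

Several questions remain open. The target in Theorem \ref{T3} is not simply connected, and the metrics on $X_0$ and $\widetilde X_0$ come from a non-symmetric pair $(G,H)$. We have not decided whether a gap in a homotopy class can occur for simply connected targets, or whether smooth maps are dense in energy for symmetric ones. This includes $S^2$ and $S^3$. For the class of the Hopf map on the round $3$-sphere at large coupling there is no gap, because the Hopf map itself is minimizing \cite{GLZ,WZ}. Theorem \ref{T4} does not exclude weak approximation with bounded energy, so we do not know whether all finite energy maps are strongly admissible. Finally, Theorem \ref{T1}(i) is not claimed for finite energy maps that are merely continuous.

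\begin{thebibliography}{BHMR}
\small
\bibitem[AM]{AM} Atiyah M., Manton N.: Skyrmions from instantons. Phys. Lett. B 222 (1989).
\bibitem[AK1]{AK1} Auckly D., Kapitanski L.: Holonomy and Skyrme's model. Comm. Math. Phys. 240 (2003); arXiv:math-ph/0211010.
\bibitem[AK2]{AK2} Auckly D., Kapitanski L.: Analysis of $S^2$-valued maps and Faddeev's model. Comm. Math. Phys. 256 (2005).
\bibitem[AK3]{AK3} Auckly D., Kapitanski L.: The Pontrjagin-Hopf invariants for Sobolev maps. Commun. Contemp. Math. 12 (2010); arXiv:0711.0546.
\bibitem[BHMR]{BHMR} Barchiesi M., Henao D., Mora-Corral C., Rodiac R.: A Lavrentiev phenomenon in the neo-Hookean model. arXiv:2603.22873.
\bibitem[BN]{BN} Brezis H., Nirenberg L.: Degree theory and BMO, I. Selecta Math. 1 (1995).
\bibitem[CR]{CR} Caniato R., Rivi\`ere T.: Coulomb gauges and regularity for stationary weak Yang-Mills connections in supercritical dimension. arXiv:2411.19910.
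\bibitem[EM]{EM} Esteban M., M\"uller S.: Sobolev maps with integer degree and applications to Skyrme's problem. Proc. Roy. Soc. London A 436 (1992).
\bibitem[GLZ]{GLZ} Guerra A., Lamy X., Zemas K.: Global minimality of the Hopf map in the Faddeev-Skyrme model with large coupling constant. Comm. Math. Phys. 407 (2026).
\bibitem[HL]{HL} Hang F., Lin F.: Topology of Sobolev mappings, II. Acta Math. 191 (2003).
\bibitem[HaL]{HaL} Hardt R., Lin F.: A remark on $H^1$ mappings. Manuscripta Math. 56 (1986).
\bibitem[K1]{K1} Koshkin S.: Homogeneous spaces and Faddeev-Skyrme models. Ph.D. thesis, Kansas State University, 2006; arXiv:math-ph/0608042.
\bibitem[K2]{K2} Koshkin S.: Gauge theory of Faddeev-Skyrme functionals. Commun. Contemp. Math. 12 (2010); arXiv:0907.0899.
\bibitem[K3]{K3} Koshkin S.: Homotopy classification of maps into homogeneous spaces. J. Homotopy Relat. Struct. 4 (2009); arXiv:0808.0024.
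\bibitem[Mi]{Mi} Milnor J.: Construction of universal bundles, II. Ann. of Math. 63 (1956).
\bibitem[RRT]{RRT} Robbin J., Rogers R., Temple B.: On weak continuity and the Hodge decomposition. Trans. Amer. Math. Soc. 303 (1987).
\bibitem[TT]{TT} Tao T., Tian G.: A singularity removal theorem for Yang-Mills fields in higher dimensions. J. Amer. Math. Soc. 17 (2004).
\bibitem[Th]{Th} Thom R.: Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables. Comment. Math. Helv. 28 (1954).
\bibitem[Ul]{Ul} Uhlenbeck K.: Connections with $L^p$ bounds on curvature. Comm. Math. Phys. 83 (1982).
\bibitem[WZ]{WZ} Wang G., Zhang M.: The sharp curl-Sobolev inequality. arXiv:2607.23827.
\bibitem[Wh]{Wh} White B.: Homotopy classes in Sobolev spaces and the existence of energy minimizing maps. Acta Math. 160 (1988).
\end{thebibliography}

\end{document}
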